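\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Proof}{\noindent{\em Proof.}\ }
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\Remark}{\noindent{\bf Remark.}\ }
\newcommand{\kk}{{\bf k}}
\newcommand{\h}{\hbar}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
{\LARGE Quantization of quadratic Poisson brackets\\
\medskip
in three variables without classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A quadratic Poisson bracket on a polynomial algebra suggests a candidate
for its own quantization: set the commutator of two generators equal to
$\hbar$ times their symmetrized bracket. Donin and Makar-Limanov proved
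that in three variables this candidate is always a flat deformation. Their
proof divides the brackets into seven families and checks the families by
means of Drinfeld's criterion and the diamond lemma.

We give a short proof which uses no normal forms. Two $3\times3$ matrices
are attached to the bracket, and they produce one cubic identity between
the defining relations, of the same form for all brackets. Flatness follows
from this identity by induction on the degree. The proof is self-contained,
and its only computations are with the triple product of vectors. In the
Appendix the two matrices are written out for some examples.
\end{abstract}

\section{Deformations of algebras with three quadratic relations}

Let $\kk$ be a field of characteristic zero, let $A=\kk[x_1,x_2,x_3]$, and
let $R=\kk[[\h]]\langle a_1,a_2,a_3\rangle$ be the free algebra over
$\kk[[\h]]$. We grade $R$ by the degree in the $a_i$ and write $R_n$ for its
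components. The dot and cross products of triples have their usual meaning,
and $x=(x_1,x_2,x_3)$.

Take $r_1,r_2,r_3\in R_2$ such that
\[
r_1\equiv[a_2,a_3],\qquad r_2\equiv[a_3,a_1],\qquad r_3\equiv[a_1,a_2]
\pmod\h .
\]
Let $I$ be the two-sided ideal which they generate, and put $B=R/I$. Then
$B/\h B=A$, with $x_i$ the image of $a_i$. A bar will denote reduction
modulo $\h$.

We call $B$ a deformation of $A$ if the monomials $a_1^ia_2^ja_3^l$ form a
basis of $B$ over $\kk[[\h]]$. In this case each $I_n$ is a direct summand
of $R_n$, and the $\h$-adic completion of $B$ is isomorphic to $A[[\h]]$ as
a module, so we have a formal deformation in the usual sense. The formula
$b(\bar f,\bar g)=\overline{\h^{-1}[f,g]}$ then defines a Poisson bracket on
$A$, and $B$ is called a quantization of $b$.

The following observation will be used twice.

\begin{lemma}\label{div}
Let $p=(p_1,p_2,p_3)$ be a triple of linear forms, two of which are linearly
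independent. If $g\in A^3$ and $g\times p=0$, then $g=fp$ for some $f\in A$.
\end{lemma}
\Proof
We have $g_ip_j=g_jp_i$ for all $i,j$. Say $p_1$ and $p_2$ are independent.
Since $p_1$ divides $g_1p_2$, we get $g_1=fp_1$, and then $g_jp_1=g_1p_j$
gives $g_j=fp_j$.
\QED

The next proposition is a case of Drinfeld's principle that flatness is
decided in degree three (see \cite{D}, \cite{PP}). We prove it directly by
the standard method of lifting the Koszul complex (compare \cite{EG},
\cite{S2}). The lifted complex has the form considered in \cite{AS}.

\begin{proposition}\label{flat}
Suppose that there are $s_i,t_i\in R_1$ such that $s_i\equiv a_i\pmod\h$ and
\begin{equation}\label{syz}
\sum_i s_ir_i=\sum_i r_it_i
\end{equation}
in $R$. Then $B$ is a deformation of $A$.
\end{proposition}
\Proof
Write $r_i=\sum_jm_{ij}a_j$ with $m_{ij}\in R_1$. For $n\ge1$ consider the
maps
\[
B_{n-3}\xrightarrow{\ d_3\ }B_{n-2}^3\xrightarrow{\ d_2\ }
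B_{n-1}^3\xrightarrow{\ d_1\ }B_n ,
\]
where components of negative degree are zero and
\[
d_3(f)=(fs_i)_i,\qquad d_2(g)=\Bigl(\sum_ig_im_{ij}\Bigr)_j,\qquad
d_1(e)=\sum_je_ja_j .
\]
The map $d_1$ is onto. Its kernel is the image of $d_2$, because
$R_n=\bigoplus_jR_{n-1}a_j$ and $I_n=\sum_jI_{n-1}a_j+\sum_iR_{n-2}r_i$.
Comparing the terms of (\ref{syz}) which end in $a_j$, we see that
$\sum_is_im_{ij}\in I$. Hence $d_2d_3=0$. Modulo $\h$ the maps $d_3$ and
$d_2$ become $f\mapsto fx$ and $g\mapsto g\times x$.

We show by induction that $B_n$ has no $\h$-torsion. This is clear for
$n=0$. Let $n\ge1$ and suppose that $\h\,d_1(e)=0$. Then $\h e=d_2(g)$ for
some $g$, so $\bar g\times x=0$. By Lemma \ref{div} we can write
$g=d_3(f)+\h g'$, which gives $\h e=\h\,d_2(g')$. Since $B_{n-1}$ has no
$\h$-torsion, $e=d_2(g')$, and so $d_1(e)=0$.

Thus the finitely generated $\kk[[\h]]$-module $B_n$ is free. The ordered
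monomials of degree $n$ reduce to a basis of $A_n$, so they form a basis of
$B_n$.
\QED

It remains to find an identity (\ref{syz}) for the relations defined by a
Poisson bracket. Its coefficients are constructed in Section 2, and the
identity is checked in Section 3.

\section{Matrices of a quadratic Poisson bracket in three variables}

Let $u,v,w$ denote arbitrary vectors of $\kk^3$, and let
$[u,v,w]=(u\times v)\cdot w$ be their determinant. If
$z:\kk^3\times\kk^3\to\kk^3$ is a symmetric bilinear map, there is a unique
matrix $C_z$ such that
\begin{equation}\label{curl}
z(u,v)\cdot w-z(u,w)\cdot v=[C_zu,v,w],
\end{equation}
since the left side is trilinear and is skew-symmetric in $v,w$. Taking
basis vectors for $v$ and $w$, one sees that $2C_zx=\curl z(x,x)$.

Now let $b$ be a quadratic Poisson bracket on $A$. Let $y$ be the symmetric
bilinear map with
\[
y(x,x)=\bigl(b(x_2,x_3),\ b(x_3,x_1),\ b(x_1,x_2)\bigr),
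\]
and put $P=C_y$. Summing (\ref{curl}) for $z=y$ over the cyclic permutations
of $u,v,w$, we get
\begin{equation}\label{trace}
[Pu,v,w]+[u,Pv,w]+[u,v,Pw]=0 .
\end{equation}
Write $y_i$ for the components of $y(x,x)$. By the Leibniz rule,
\[
\sum_ib(x_i,y_i)=\sum_{i,j}b(x_i,x_j)\frac{\partial y_i}{\partial x_j}
=-y(x,x)\cdot\curl y(x,x),
\]
so the Jacobi identity says that
\begin{equation}\label{jacobi}
y(x,x)\cdot Px=0 .
\end{equation}

\begin{lemma}\label{Q}
There is a matrix $Q$ such that
\begin{equation}\label{defQ}
y(u,v)\cdot Pw=[u,Qv,w]-[Qu,v,w].
\end{equation}
Any such matrix commutes with $P$ and satisfies
\begin{equation}\label{yP}
y(u,Pu)\cdot w=[Qu,u,w].
\end{equation}
\end{lemma}
\Proof
Put $z=P^Ty$, so that $z(u,v)\cdot w=y(u,v)\cdot Pw$. Polarization of
(\ref{jacobi}) gives $z(u,v)\cdot w+z(u,w)\cdot v+z(v,w)\cdot u=0$. Add to
this the identity (\ref{curl}), and also (\ref{curl}) with $u$ and $v$
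interchanged. The result is
\[
3z(u,v)\cdot w=[C_zu,v,w]-[u,C_zv,w],
\]
so $Q=-\frac13C_z$ satisfies (\ref{defQ}).

By (\ref{curl}) with $z=y$ and $v=Pu$ we have
$y(u,Pu)\cdot w=y(u,w)\cdot Pu$. By (\ref{defQ}) this equals $[Qu,u,w]$,
which proves (\ref{yP}).

Finally, compute $y(u,Pu)\cdot Pw$ in two ways. By (\ref{defQ}) it equals
\[
[u,QPu,w]-[Qu,Pu,w],
\]
and by (\ref{yP}) and (\ref{trace}) it equals
\[
[Qu,u,Pw]=[u,PQu,w]-[Qu,Pu,w].
\]
Hence $u\times(QP-PQ)u=0$ for all $u$, and $QP-PQ$ is a scalar matrix. Its
trace is zero, so it vanishes.
\QED

Adding a scalar matrix to $Q$ does not affect (\ref{defQ}). The main point
of the proof is that this freedom is enough to obtain one more identity.

\begin{lemma}\label{sym}
The matrix $Q$ in Lemma \ref{Q} can be chosen so that
\begin{equation}\label{closed}
y(u,v)\cdot Qw=y(u,w)\cdot Qv .
\end{equation}
\end{lemma}
\Proof
If the rank of $P$ is at most one, then $Px=\ell(x)e$ for a linear form
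$\ell\ne0$ and a vector $e$. By (\ref{jacobi}), $y(x,x)\cdot e=0$. So the
left side of (\ref{defQ}) vanishes, and we take $Q=0$.

Let the rank be at least two. Take any $Q$ satisfying (\ref{defQ}) and put
$S=C_{Q^Ty}$, that is,
\[
y(u,v)\cdot Qw-y(u,w)\cdot Qv=[Su,v,w].
\]
Substitute $w=Pu$. Using $QP=PQ$, and then (\ref{defQ}) and (\ref{yP}), we
find
\begin{align*}
[Su,v,Pu]&=y(u,v)\cdot PQu-y(u,Pu)\cdot Qv\\
&=[u,Qv,Qu]-[Qu,u,Qv]=0 .
\end{align*}
Thus $Sx\times Px=0$. By Lemma \ref{div} and comparison of degrees,
$S=\lambda P$ with $\lambda\in\kk$. Replacing $Q$ by $Q-\lambda$ replaces
$S$ by $S-\lambda P=0$, which is (\ref{closed}).
\QED

\Remark
The vector field $2Px$ is the curl, or modular vector field, of $b$. The
classifications in \cite{DH}, \cite{LX} and \cite{DML} are based on it, and
formula (\ref{jacobi}) appears in \cite{DML}. The construction of $Q$ in
Lemma \ref{Q} is the familiar recovery of a homogeneous $1$-form from its
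differential by contraction with the Euler field. We have not found Lemma
\ref{sym}, or the identity (\ref{main}) below, in the literature.

\section{Quantization of quadratic Poisson brackets in three variables}

Let $b$ be a quadratic Poisson bracket on $A$, with
$b(x_i,x_j)=\sum c_{i,j}^{k,l}x_kx_l$, and write $f\circ g=\frac12(fg+gf)$.
The following is Theorem 3.1 of \cite{DML}.

\begin{theorem}
The quotient $R_b$ of $R$ by the relations
\[
[a_i,a_j]=\h\sum_{k,l}c_{i,j}^{k,l}\,a_k\circ a_l
\]
is a quantization of $b$. In particular, the monomials $a_1^ia_2^ja_3^l$
form a basis of $R_b$ over $\kk[[\h]]$.
\end{theorem}
\Proof
Let $r_1,r_2,r_3$ be the differences of the two sides of the relations for
$(i,j)=(2,3),(3,1),(1,2)$. Take $Q$ as in Lemma \ref{sym} and put
\[
N=1-\h P+\h^2Q,\qquad M=1+\h P+\h^2Q .
\]
Writing $(Na)_i=\sum_jN_{ij}a_j$, and similarly for $M$, we claim that
\begin{equation}\label{main}
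\sum_i(Na)_i\,r_i=\sum_ir_i\,(Ma)_i .
\end{equation}

Identify $R_2$ and $R_3$ with the modules of bilinear and trilinear forms by
$a_ia_j\mapsto u_iv_j$ and $a_ia_ja_l\mapsto u_iv_jw_l$. The triple
$(r_1,r_2,r_3)$ becomes $u\times v-\h\,y(u,v)$, and the difference of the
two sides of (\ref{main}) becomes
\[
Nu\cdot\bigl(v\times w-\h\,y(v,w)\bigr)
-\bigl(u\times v-\h\,y(u,v)\bigr)\cdot Mw .
\]
This is a polynomial in $\h$ without constant term. Its other coefficients
are
\begin{align*}
\h:\quad&y(u,v)\cdot w-y(v,w)\cdot u-[Pu,v,w]-[u,v,Pw],\\
\h^2:\quad&y(u,v)\cdot Pw+y(v,w)\cdot Pu+[Qu,v,w]-[u,v,Qw],\\
\h^3:\quad&y(u,v)\cdot Qw-y(v,w)\cdot Qu .
\end{align*}
In the first line the terms with $y$ add up to $-[u,Pv,w]$ by (\ref{curl}),
so the line vanishes by (\ref{trace}). In the second line the terms with $y$
are $[u,Qv,w]-[Qu,v,w]$ and $[u,v,Qw]-[u,Qv,w]$ by (\ref{defQ}), so
everything cancels. The third line vanishes by (\ref{closed}) with $u$ and
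$v$ interchanged. This proves (\ref{main}).

By Proposition \ref{flat}, $R_b$ is a deformation of $A$. The relations show
that the induced Poisson bracket agrees with $b$ on the generators, hence on
all of $A$.
\QED

\Remark
The proof needs no extension of $\kk$ and divides only by $2$ and $3$. So the
theorem holds over every field of characteristic different from $2$ and $3$.
\medskip

\Remark
The closest earlier argument is the original one in \cite{DML}, and the plan
of looking for an identity of the form (\ref{syz}) comes from there. That
paper contains the cancellation in order $\h$. It writes down a cubic
identity for three of its seven families, and applies the diamond lemma
\cite{B} to the other four. For $P=0$ one has $Q=0$, and (\ref{main}) is the
usual identity $\sum_i[a_i,r_i]=0$ for the derivatives of a cyclic potential
(see \cite{EG}). Shoikhet \cite{S2} gives a sufficient condition for the
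flatness of quadratic relations in any number of variables. For the relations
of $R_b$ it amounts to $P^Ty=0$, which fails for a general bracket in the
first example below.

Kontsevich's theorem \cite{K} provides a quantization of every Poisson
bracket. The presentation obtained from it in \cite{S1} allows corrections of
higher order in $\h$ to the symmetrized relations, whereas the theorem above
says that none are needed. For general polynomial brackets the symmetrized
relations need not define a flat deformation \cite{PV}.

\section{APPENDIX: direct computation of the matrices $P$ and $Q$}

The examples in this section are not used in the proof. To check them, note
that (\ref{defQ}) means $P^Ty(x,x)=2\,x\times Qx$, and that (\ref{closed})
means $\curl Q^Ty(x,x)=0$.
\medskip

\noindent\underline{Diagonal brackets.}
For $y(x,x)=(2c_1x_2x_3,\ 2c_2x_3x_1,\ 2c_3x_1x_2)$ we have
\[
P=\diag(c_3-c_2,\ c_1-c_3,\ c_2-c_1),\qquad
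Q=-\diag(c_2c_3,\ c_3c_1,\ c_1c_2).
\]
Here $Q^Ty(x,x)$ is the gradient of $-2c_1c_2c_3\,x_1x_2x_3$. In general the
trace of $Q$ is not zero, while $C_z$ is always traceless, so the scalar
correction in Lemma \ref{sym} is really needed. The matrices $N$ and $M$ are
diagonal, with
\[
N_{11}=(1+\h c_2)(1-\h c_3),\qquad M_{11}=(1-\h c_2)(1+\h c_3),
\]
and the other entries are obtained by cyclic permutation of the indices. If
$c_2=c_3$, one may add any multiple of $x_1^2$ to $b(x_2,x_3)$ and keep the
same $P$ and $Q$.
\medskip

\noindent\underline{Nilpotent $P$ of rank two.}
For
\[
y(x,x)=\bigl((2-4c)x_1x_3+(c-1)x_2^2+c'x_1^2,\ \ 2cx_1x_2,\ \ -2cx_1^2\bigr)
\]
we have $Px=(0,x_1,x_2)$ and $Q=cP^2$. Indeed,
$P^Ty(x,x)=(2cx_1x_2,-2cx_1^2,0)$ and $Q^Ty(x,x)=(-2c^2x_1^2,0,0)$. The
identity (\ref{main}) reads
\[
[a_1,r_1]+[a_2,r_2]+[a_3+c\h^2a_1,\,r_3]
=2\h\,(a_1\circ r_2+a_2\circ r_3).
\]

\end{document}
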